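\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Thermal condensation and vortex decay in two-dimensional wave turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time behaviour of the isotropic four-wave kinetic equation of the two-dimensional Gross-Pitaevskii model, with a wave number cutoff, a source, and damping at high wave numbers only. For initial spectra of any size, we prove that energy equipartition sets in on both sides of the forcing, at an explicit temperature $T_*$. The number of particles grows as $Qt$, with $Q$ also explicit. The particles do not collect in the zero mode. On average over any unit time interval, all but a fraction $O(t^{-1/2})$ of them follow the spectrum $T_*/(k^2+e^{-Qt/T_*})$. In the corresponding Gaussian wave field the vortex density decays as $T_*/(4\pi Qt)$, and the correlation length grows with exponential rate $Q/2T_*$. The proof rests on an entropy production estimate that controls the spectrum over an exponentially wide range of wave numbers.
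\end{abstract}

\section{Background and motivation}

A weakly interacting Bose gas with highly occupied modes obeys the Gross-Pitaevskii (GP) equation
\begin{equation}
i\Psi_t+\Delta\Psi-|\Psi|^2\Psi=0 ,
\label{gp}
\end{equation}
to which one adds forcing and damping in order to sustain turbulence. Nazarenko and Onorato \cite{NO} simulated this system in two dimensions (2D), with no sink at large scales. They saw an energy equipartition spectrum spread from the forcing towards small $k$, with no sharp peak at $k=0$. The number of vortices fell, and the field ended as a condensate carrying weak sound. They fitted the vortex decay by a logarithmic law, which they left unexplained, and which extrapolates to an infinite correlation length in finite time.

The first stage of this evolution belongs to Wave Turbulence (WT) theory. In 2D neither power-law cascade is realisable \cite{DNPZ}, and one expects nearly thermal spectra instead. These have been studied by nonlocal and differential approximations \cite{Malkin,Skipp} and, for the direct cascade, by an asymptotic expansion of the collision integral \cite{Zhu}. Simulations show thermal spectra with a decreasing chemical potential \cite{FV,Vlad,LTN}; these are the closest earlier results to ours. It is also well known that 2D equilibria with a cutoff carry no condensate \cite{CJPPR,NOP}. None of these works proves that solutions actually follow the thermal scenario.

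The rigorous results concern other situations. In 3D, isotropic solutions form a Dirac mass at $k=0$ in finite time \cite{EV}. Thermal spectra with a fixed chemical potential are stable under small perturbations, both with a cutoff \cite{Men} and, in 3D, without one \cite{EM}. Entropy maximisers on compact wave number domains are classified in \cite{EGLM}. We know of no theorem on the long-time behaviour of the forced 2D equation.

In the present paper we prove the thermal scenario for large data. We obtain the temperature, the rate of condensation, the law of vortex decay and the growth of the correlation length, each with its exact constant. Our results concern the isotropic kinetic equation with a cutoff. We do not derive it from (\ref{gp}), and we do not treat the strongly nonlinear or acoustic stages.

\section{WT closure and predictions}

\subsection{Four-wave interaction regime}

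We keep only wave numbers below a cutoff, as a spectral code does, and take the cutoff as the unit of $k$. For an isotropic spectrum $n(\omega,t)$, $\omega=k^2\in(0,1)$, the kinetic equation of \cite{NO} with a source $f$ and a damping rate $\gamma$ reads
\begin{equation}
\partial_t n=\iint S\,nn_1n_2n_3\Big(\frac1n+\frac1{n_1}-\frac1{n_2}-\frac1{n_3}\Big)\dd\omega_2\dd\omega_3+f-\gamma n .
\label{wke}
\end{equation}
Here $\omega_1=\omega_2+\omega_3-\omega$, all four frequencies lie in $(0,1)$, and $n_i=n(\omega_i)$. The angular integration gives the elliptic kernel \cite{DNPZ,Zhu}
\[
S=2\pi\int_{q^2<\min(\omega\omega_1,\,\omega_2\omega_3)}\frac{\mathrm{d}q}{\sqrt{(\omega\omega_1-q^2)(\omega_2\omega_3-q^2)}} .
\]
Replacing $q^2$ by its extreme values in the larger of the two factors, we get
\begin{equation}
\frac{2\pi^2}{\max(\omega,\omega_1,\omega_2,\omega_3)}\le S\le\frac{2\pi^2}{\sqrt{|(\omega_2-\omega)(\omega_3-\omega)|}} .
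\label{S}
\end{equation}
Collisions conserve the number of particles $N=\int n\dd\omega$ and the energy $E=\int\omega n\dd\omega$ (we drop a factor $\pi$ from both). They vanish on the thermal spectra $T/(\omega+\mu)$.

\subsection{Thermal condensation regime}

Put
\[
\eta=\int_0^1 f\dd\omega,\qquad P=\int_0^1\omega f\dd\omega,\qquad \Gamma=\int_0^1\gamma\dd\omega .
\]
Suppose for a moment that the spectrum is thermal with small $\mu$. The energy balance then fixes the temperature, and the particle balance fixes the growth rate of $N$:
\begin{equation}
T_*=\frac P\Gamma,\qquad Q=\eta-T_*\int_0^1\frac\gamma\omega\dd\omega .
\label{TQ}
\end{equation}
Since $N=T_*\log(1+1/\mu)$, this predicts $\mu\approx e^{-Qt/T_*}$.

Maximisation of entropy cannot justify this prediction. Almost all the particles have exponentially small frequencies. Moving half of them to $\omega=0$ would change the energy and the entropy by exponentially small amounts, which the forcing overwhelms. We shall use the entropy \emph{production} instead, because it gives equal weight to every octave of frequencies.

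\section{Setup for the analysis}

We assume that $f\ge0$ is bounded with $\eta>0$, and that $\gamma\ge0$ is continuous on $[0,1]$ with $\gamma(1)>0$. The damping acts only above the mean forcing frequency:
\begin{equation}
\gamma=0\ \hbox{ on }[0,\omega_d],\qquad \omega_d>P/\eta .
\label{gap}
\end{equation}
Then $Q\ge\eta-P/\omega_d>0$. The initial spectrum is any measurable function bounded above and below by positive constants.

We do not assume that the spectrum stays bounded, so we must say how it is continued. Let $n^\varepsilon$ solve (\ref{wke}) with the kernel $S_\varepsilon=\min(S,1/\varepsilon)$, $\varepsilon\le1$. Its collision term is at most $4N^2\|n\|_\infty/\varepsilon$ in size, the loss part is at most $2N^2n/\varepsilon$, and $N\le N(0)+\eta t$. Hence $n^\varepsilon$ is global, and bounded above and away from zero on finite time intervals. With $w=x+y-z\in(0,1)$,
\begin{align*}
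\frac{\mathrm d}{\mathrm dt}\int\varphi n={}&\iiint S_\varepsilon\,[\varphi(z)+\varphi(w)-\varphi(x)-\varphi(y)]\,n(x)n(y)n(z)\dd x\dd y\dd z\\
&+\int\varphi(f-\gamma n).
\end{align*}
The bracket is at most $\|\varphi''\|_\infty|(z-x)(z-y)|$ in size. By (\ref{S}), its product with $S_\varepsilon$ is bounded uniformly in $\varepsilon$. By the Arzel\`a--Ascoli theorem, along a sequence $\varepsilon\to0$ the measures $n^\varepsilon(t)\dd\omega$ converge weakly, for every $t$, to measures $g_t$ on $[0,1]$.

We call any such limit a \emph{solution}. By (\ref{S}), $\iint(S-S_\varepsilon)\dd\omega_2\dd\omega_3\to0$ uniformly in $\omega$, so every solution coincides with the classical one for as long as the latter is bounded. Later it may contain a condensate $g_t(\{0\})$.

Write $v=1/n$. A resonant quartet can be ordered as $a<b,b'<d$ with $a+d=b+b'$, and any three of its members serve as coordinates with unit Jacobian. The entropy production is
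\[
D=\int S_\varepsilon\,\Phi\dd a\dd b\dd b',\qquad \Phi=\frac{(v_a+v_d-v_b-v_{b'})^2}{v_av_bv_{b'}v_d} .
\]
The usual symmetrisation gives $\frac{\mathrm d}{\mathrm dt}\int\log n=D+\int fv-\Gamma$. Define
\[
H=\int_0^1h\Big(\frac{\omega n}{T_*}\Big)\dd\omega,\quad h(z)=z-1-\log z,\qquad A=\int_0^1\Big(fv+\frac{\gamma\omega n}{T_*}\Big)\dd\omega .
\]
Then $H\ge0$ and, because $P=\Gamma T_*$, each $n^\varepsilon$ satisfies
\begin{equation}
\dot H=2\Gamma-A-D .
\label{Hdot}
\end{equation}

\section{Analytical results}

Let $\|\cdot\|$ be the total variation norm of measures on $[0,1]$.

\begin{theorem}
There are $t_0$ and $C$, depending only on $f$, $\gamma$ and upper bounds for $N(0)$ and $H(0)$, such that every solution has the following properties for all $t\ge t_0$.
\begin{itemize}
\item[(a)] Energy equipartition: $\|\omega g_t-T_*\dd\omega\|\le Ct^{-1/2}$.
\item[(b)] Energy and particles: $|E(t)-T_*|\le C/t$ and $|N(t)-Qt|\le C\log t$.
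\item[(c)] Distribution of the particles:
\[
\int_t^{t+1}\Big\|g_s-\frac{T_*\dd\omega}{\omega+e^{-Qs/T_*}}\Big\|\dd s\le C\sqrt t .
\]
\item[(d)] No sharp peak: for $0<\lambda\le1$, the set of $s\in[t,t+1]$ with $g_s(\{0\})>\lambda$ has measure at most $C(\lambda^{-1}+\log t)/t$.
\end{itemize}
\end{theorem}

The error in (c) should be compared with the total mass $Qt$. Statement (d) says that the condensate mass itself, and not just its fraction, tends to zero in measure.

The idea of the proof is as follows. Every particle at a very low frequency takes part in collisions with the higher octaves. If there are many such particles and $D$ is bounded, then $v$ must be almost linear on each octave. Sections \ref{one} and \ref{up} make this quantitative for a fixed spectrum, and Section \ref{bec} inserts the result into (\ref{Hdot}). The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on $\varepsilon$.

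\subsection{Turbulence on a single scale}\label{one}

We begin with a stability estimate for additive functions. The diagonalisation in its proof is the one used for Kac's model \cite{CCL}.

\begin{lemma}\label{lin}
For $\rho\in[\frac12,1]$ and $w\in L^2(0,\rho)$,
\[
\inf_\beta\int_0^\rho(w-\beta x)^2\dd x\le CI,\qquad I=\iint_{x+y<\rho}\big(w(x+y)-w(x)-w(y)\big)^2\dd x\dd y .
\]
\end{lemma}

\begin{proof}
By scaling take $\rho=1$. Let $(X_1,X_2,X_3)$ be uniform on the simplex $X_i\ge0$, $\sum X_i=1$. The conditional expectation of $\phi(X_2)$ given $X_1=x$ is $(1-x)^{-1}\int_0^{1-x}\phi$. This operator is self-adjoint on $L^2(2(1-x)\dd x)$ and maps $x^j$ to $(1-x)^j/(j+1)$. So it is diagonal in the orthonormal polynomials, with eigenvalues $\kappa_j=(-1)^j/(j+1)$. If $\phi_i$ has coefficients $p_{ij}$ in this basis, then
\[
\mathbb E\Big(\sum_{i=1}^3\phi_i(X_i)\Big)^2=\sum_j\Big[(1-\kappa_j)\sum_ip_{ij}^2+\kappa_j\Big(\sum_ip_{ij}\Big)^2\Big]\ge\frac12\sum_{j\ge2}\sum_ip_{ij}^2 ,
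\]
since $\kappa_0=1$, $\kappa_1=-\frac12$, and $-\frac14\le\kappa_j\le\frac13$ for $j\ge2$.

Take $\phi_1=\phi_2=w$ and $\phi_3(x)=-w(1-x)$. We obtain affine functions $\ell_1,\ell_2$ with
\[
\int(1-x)(w-\ell_1)^2+\int x(w-\ell_2)^2\le CI .
\]
Comparison on $(\frac13,\frac23)$ gives $\sup|\ell_1-\ell_2|^2\le CI$, so $\int(w-\ell_1)^2\le CI$. Finally $\ell_1(x+y)-\ell_1(x)-\ell_1(y)=-\ell_1(0)$, whence $\ell_1(0)^2\le CI$.
\end{proof}

For a fixed lowest frequency $a$, put $e(a)=v(a)\iint\Phi\dd b\dd b'$. Thus $\int\Phi=\int n(a)e(a)\dd a$.

\begin{lemma}\label{rigid}
For each $L\ge1$ there are $\delta>0$ and $C$ with the following property. Let $v>0$ on $(0,1)$, and let both $\{v\le L\}$ and $\{v\ge1/L\}$ have measure at least $1/L$. Suppose that $a+v(a)\le\delta$ and $e(a)\le\delta$. Then there is $\beta\in[1/(4L),8L^2]$ such that $\ell(\omega)=v(a)+\beta(\omega-a)$ satisfies
\[
\int_{1/4}^1\frac{(v-\ell)^2}{v}\dd\omega\le Ce(a).
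\]
\end{lemma}

\begin{proof}
Constants depend on $L$, and $\delta$ is reduced finitely many times. Put $\rho=1-a$, $\sigma=v(a)$ and $u(x)=v(a+x)$, so that
\[
e:=e(a)=\iint_{x+y<\rho}\frac{(u(x)+u(y)-u(x+y)-\sigma)^2}{u(x)u(y)u(x+y)}\dd x\dd y .
\]

\emph{Step 1: $u$ is bounded outside a small set.} Let $x_0=1/(4L)$. The set $Z=\{z\in(x_0,\rho):u(z)\le L\}$ has measure at least $x_0$. Let $x<x_0$, $u(x)>4L$ and $x+y\in Z$. Then the numerator is at least $\frac14(u(x)+u(y))^2\ge u(x)u(y)$, and the integrand is at least $1/L$. Hence $|\{x<x_0:u>4L\}|\le Ce$.

Now suppose that $|\{x<x_1:u>L_1\}|\le Ce$ for some $x_1\ge x_0$. Let $x_1<z<\min(\rho,\frac32x_1)$. The points $x\in(z-x_1,x_1)$ with $u(x),u(z-x)\le L_1$ have measure at least $x_1/4$. If $u(z)>4L_1$, the integrand at $(x,z-x)$ is at least $1/L_1$ for these $x$. So such $z$ have measure at most $Ce$. After finitely many such extensions we find $L'\ge L$ with $|\{u>L'\}|\le Ce$.

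\emph{Step 2: linearisation.} Apply Lemma \ref{lin} to $w=\min(u,L')-\sigma$. The pairs with $u(x),u(y),u(x+y)\le L'$ contribute at most $L'^3e$ to $I$. The other pairs have measure at most $Ce$, and $w$ is bounded. Hence $\int(w-\beta x)^2\le Ce$ for some $\beta$. We have $w\le L$ on $Z$, and $w\ge1/(2L)$ on a set of measure at least $1/(2L)$. For small $\delta$ this forces $1/(4L)\le\beta\le8L^2$.

\emph{Step 3: large and small values of $u$.} Let $\tau=\beta/64$ and $U(x)=u(x)-\sigma-\beta x$. By Steps 1 and 2, $\int\min(U^2,16\tau^2)\le Ce$. Let $z\ge\frac18$. The points $x\in(0,z)$ with $|U(x)|,|U(z-x)|\le\tau$ have measure at least $\frac1{16}$. If $|U(z)|\ge4\tau$, the integrand at $(x,z-x)$ is at least $cU(z)^2/u(z)$ for these $x$. If $|U(z)|<4\tau$, then $u(z)\ge\beta/16$. In both cases the contribution to $\int_{1/8}^\rho U^2/u$ is at most $Ce$.
\end{proof}

The next lemma says that many particles cannot gather just below a sparsely populated band.

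\begin{lemma}\label{clump}
Let $0<q<p<1$. If $\int\Phi\le L$ and $\int_p^1n\le L$, then $\int_q^1n\le C(L,p,q)$.
\end{lemma}

\begin{proof}
By iteration it is enough to take $q=\frac34p$. Let $Y=(p,\min(1,\frac32p))$ and $L'=2L/|Y|$. Then $n\le L'$ on at least half of $Y$. Take $d$ in this half, and $b,b'$ in $W=\{\omega\in(q,p):n\ge4L'\}$. Then $a=b+b'-d$ completes a quartet, and $v_b+v_{b'}\le v_d/2$. Therefore
\[
\Phi\ge\frac{(v_a+v_d)^2}{4v_av_d}\,n_bn_{b'}\ge n_bn_{b'} .
\]
It follows that $(\int_Wn)^2\le2L/|Y|$. The rest of $(q,p)$ has mass at most $4L'$.
\end{proof}

\subsection{Up-scale turbulence}\label{up}

Call a spectrum \emph{regular} if $D+A\le2\Gamma+1$. In this subsection $n$ is regular, $N\ge N_0$ with $N_0$ large, and all constants depend only on $f$ and $\gamma$.

We look at the scale $2^{-j}$ through $v_j(\omega)=2^jv(2^{-j}\omega)$, $0<\omega<1$. This rescaling preserves masses, and the integral of $\Phi$ for $v_j$ equals $D_j=2^j\int_{d<2^{-j}}\Phi$. Summing a geometric series and using (\ref{S}), we have
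\begin{equation}
\sum_{j\ge0,\ 2^{-j}\ge\varepsilon}D_j\le2D .
\label{sumD}
\end{equation}

The bound on $A$ gives $\int fv\le C$, and $\int_p^1n\le C$ for some fixed $p<1$. So $v$ meets the two measure conditions of Lemma \ref{rigid} with some fixed $L_0$. Put $L=16L_0^2$, and fix $\delta$ small enough in terms of $L_0$. Define
\[
K_j=\{\omega:\ \omega+v(\omega)\le\delta2^{-j}\},\qquad M_j=\int_{K_j}n,\qquad\theta_j=\sqrt{D_j/M_j} .
\]
Thus $M_j$ counts the particles in highly occupied modes well below the scale $2^{-j}$, and it is non-increasing in $j$. Call $J\ge0$ \emph{admissible} if $M_J>0$ and $\sum_{j\le J}\theta_j\le\delta$. Finally, let $F(z)=z+1/z-2$.

\begin{lemma}\label{chain}
We have $M_0\ge N-C$, and $J=0$ is admissible. There are $T\in[c,C]$ and a constant $j_0$ such that, for every admissible $J$ and $0\le j\le J$,
\begin{gather}
2^j\int_{2^{-j-2}}^{2^{-j}}F\Big(\frac{\omega n}T\Big)\dd\omega\le C\zeta_j^2,\qquad\zeta_j=\sum_{i=0}^J\min(1,2^{j-i})\,\theta_i+\delta2^{j-J},\label{oct}\\
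M_j\ge M_J+c\,(J-j-j_0)_+ .\label{low}
\end{gather}
In particular $J+1\le C_1N$ for a constant $C_1$. If $\varepsilon\le2^{-C_1N}$, then also
\begin{equation}
\int_0^{2^{-J}}n\le M_{J+1}+C,\qquad M_{J+1}\ge N-C(J+1).
\label{upp}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{clump} the mass above $\delta/2$ is bounded. A point below $\delta/2$ and outside $K_0$ has $v>\delta/2$, so such points have mass at most 1. Hence $M_0\ge N-C$, and $\theta_0\le\delta$ if $N_0$ is large.

Let $J$ be admissible. For each $j\le J$, averaging over $K_j$ with weight $n$ gives a point $a_j\in2^jK_j$ at which $v_j$ has $e(a_j)\le\theta_j^2$. We fix $a_0$ independently of $J$. Lemma \ref{rigid} with $L_0$ applies to $v_0$ and gives a slope $\beta_0\in[1/(4L_0),8L_0^2]$. Put $T=1/\beta_0$.

We show by induction that Lemma \ref{rigid} with $L$ applies to $v_1,\dots,v_J$. Until (\ref{oct}) is proved, the constants do not depend on $\delta$. Suppose the lemma applies to $v_0,\dots,v_j$. It gives functions $\ell_i=\beta_i\omega+\alpha_i$ with $|\alpha_i|\le C\delta$, which are bounded above and below on $(\frac14,1)$. Expanding $(v_i-\ell_i)^2/v_i$ shows that
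\begin{equation}
\int_{1/4}^1(v_i+1/v_i)\le C .
\label{both}
\end{equation}
Let $i<j$. On $(\frac12,1)$ the function $v_{i+1}(\omega)=2v_i(\omega/2)$ is approximated both by $\ell_{i+1}$ and by $\beta_i\omega+2\alpha_i$. By (\ref{both}) and the Cauchy--Schwarz inequality, these two affine functions differ in $L^1(\frac12,1)$ by at most $C(\theta_i+\theta_{i+1})$. Therefore
\begin{equation}
|\beta_{i+1}-\beta_i|+|\alpha_{i+1}-2\alpha_i|\le C(\theta_i+\theta_{i+1}).
\label{match}
\end{equation}
Using (\ref{both}) again,
\begin{equation}
\int_{1/4}^1F\Big(\frac{\beta_0\omega}{v_j}\Big)=\int_{1/4}^1\frac{(v_j-\beta_0\omega)^2}{\beta_0\omega\,v_j}\le C\big(\theta_j+|\beta_j-\beta_0|+|\alpha_j|\big)^2\le C\delta^2 .
\label{close}
\end{equation}
So $\frac12\le v_j/(\beta_0\omega)\le2$ on $(\frac14,1)$, outside a set of measure $C\delta^2$. For small $\delta$ it follows that $1/L\le v_{j+1}\le L$ on half of $(\frac12,1)$. This completes the induction.

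We sum (\ref{match}) forwards from $0$ for the slopes, and backwards from $J$ for the intercepts. This gives $|\beta_j-\beta_0|+|\alpha_j|\le C\zeta_j$, and (\ref{close}) becomes (\ref{oct}).

Consider an octave $(2^{-i-1},2^{-i})$ with $i\le J$. On at least half of it, $v/(\beta_0\omega)\in[\frac12,2]$. This part has mass at least $c$, is disjoint from $K_J$, and lies in $K_j$ whenever $j\le i-j_0$, for a suitable $j_0$. This proves (\ref{low}). Taking $j=0$ gives $J+1\le C_1N$.

If $\varepsilon\le2^{-C_1N}$, then (\ref{sumD}) covers all $j\le J+1$. By (\ref{both}) each octave with $i\le J$ has mass at most $C$. Lemma \ref{clump}, applied to $v_J$, bounds the mass in $(\delta2^{-J-2},2^{-J})$. As before, the points below $\delta2^{-J-2}$ and outside $K_{J+1}$ have mass at most 1. This proves (\ref{upp}).
\end{proof}

The essential feature of (\ref{match}) is that the errors from successive octaves add up instead of multiplying. This lets us cross a number of octaves proportional to $N$.

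\begin{proposition}
Let $n$ be regular, $N\ge N_0$ and $\varepsilon\le2^{-C_1N}$. Let $T$ be as in Lemma \ref{chain}, and put $\Theta=\sqrt{D/N}+1/N$. Then
\begin{gather}
\int_0^1|\omega n-T|\le C\Theta,\qquad A\ge2\Gamma+\Gamma F(T/T_*)-C\Theta,\label{P1}\\
H\le CF(T/T_*)+C\Theta^2,\label{P2}\\
\int_0^1\Big|n-\frac{T_*}{\omega+e^{-N/T_*}}\Big|\le C\big(\sqrt N+N\sqrt D+N|T-T_*|\big).\label{P3}
\end{gather}
Moreover, if $0<\lambda\le1$ and $D\le c/(\lambda^{-1}+\log N)$, then
\begin{equation}
\int_0^rn\le\lambda+re^{CN}\qquad\hbox{for all }r\in(0,1).
\label{P4}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Proof of (\ref{P1}).} Let $\kappa$ be a small constant. If $J$ is admissible and $J+2\le\kappa N$, then $M_{J+1}\ge N/2$ by (\ref{upp}). By (\ref{sumD}), $\sum_{j\le J+1}\theta_j\le\sqrt{4\kappa D}\le\delta$, so $J+1$ is admissible too. Hence there is an admissible $J>\kappa N-2$ with $M_J\ge N/2$.

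For this $J$ we have $\zeta_j\le C\sqrt{(j+1)D/N}+2^{j-J}$. Put $r=2^{-J}$, which is exponentially small in $N$, and $z=\omega n/T$. Summing (\ref{oct}) with weights $2^{-j}$ gives
\begin{equation}
\int_r^1F(z)\dd\omega\le C(D/N+r)\le C\Theta^2 .
\label{Fz}
\end{equation}
Now $|z-1|+|1/z-1|\le C(\sqrt{F(z)}+F(z))$ and $\int_0^r\omega n\le rN$. These give the first inequality of (\ref{P1}), and also
\[
A\ge\int_r^1\Big(\frac{f\omega}{Tz}+\frac{T\gamma z}{T_*}\Big)\ge\frac PT+\frac{\Gamma T}{T_*}-C\Theta ,
\]
which is the second.

\emph{Proof of (\ref{P2}).} We have $h(zT/T_*)\le F(zT/T_*)\le CF(z)+CF(T/T_*)$, so (\ref{Fz}) deals with $(r,1)$. For $(0,r)$ we need an upper bound on $v$. By (\ref{close}), $v\le L$ on $(\frac14,1)$ outside a set of measure $C\delta^2$. So for each $a<\frac18$, the pairs $b,b'\in(\frac14,\frac12)$ with $v_b,v_{b'},v_d\le L$ have measure at least $\frac1{32}$. If $v_a\ge4L$, then $\Phi\ge v_a/(4L^3)$ for these pairs. Hence $\int_0^{1/8}v\le C$. Since
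\[
h(\omega n/T_*)\le\omega n/T_*+\log_+(T_*/\omega)+\sqrt v ,
\]
the interval $(0,r)$ contributes at most $C(rN+\sqrt r)\le C\Theta^2$ to $H$.

\emph{Descent to a given mass.} Let $0<m\le M_0$ satisfy
\begin{equation}
D\,\big(1/m+\log(2+N/m)\big)\le c .
\label{cond}
\end{equation}
Suppose that $J$ is admissible and $M_{J+1}\ge m$. By (\ref{low}) and $J\le C_1N$,
\[
\sum_{j\le J+1}1/M_j\le C\big(1/m+\log(2+N/m)\big).
\]
By (\ref{sumD}), (\ref{cond}) and the Cauchy--Schwarz inequality, $J+1$ is admissible. Admissible indices are bounded, so there is an admissible $J$ with $M_J\ge m>M_{J+1}$.

\emph{Proof of (\ref{P4}).} Take $m=\lambda$, and put $r_*=\delta2^{-J-2}$ for the resulting $J$. If $r\le r_*$, then $\int_0^rn\le M_{J+1}+r/r_*$. If $r>r_*$, then $\int_0^rn\le Nr/r_*$. Finally $N/r_*\le e^{CN}$.

\emph{Proof of (\ref{P3}).} The left side is at most $3N$, so we may assume that $D$ is smaller than a fixed constant. Then $m=\sqrt N+N\sqrt D$ satisfies $m\le M_0$ and (\ref{cond}). Take the resulting $J$ and put $r=2^{-J-1}$. By (\ref{upp}), $\int_0^rn\le m+C$. Since $m\ge1$, (\ref{low}) gives $M_i\ge c(J-i+2)$. As $\zeta_j\le2\delta$, (\ref{oct}) yields
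\begin{align*}
\int_r^1\Big|n-\frac T\omega\Big|&\le C\sum_{j\le J}\zeta_j\le C+C\sum_{i\le J}(J-i+2)\theta_i\\
&\le C+C\sum_{i\le J}\sqrt{(J-i+2)D_i}\le C+CN\sqrt D .
\end{align*}
So $n$ is within $B=C(m+N|T-T_*|)$ of $T_*\mathbf 1_{\omega>r}/\omega$ in $L^1$. Comparing total masses gives $T_*|\log(r/\mu)|\le B$, where $\mu=e^{-N/T_*}$. It remains to note that
\[
\int_0^1\Big|\frac{\mathbf 1_{\omega>r}}\omega-\frac1{\omega+\mu}\Big|\le|\log(r/\mu)|+2\log2 .\qedhere
\]
\end{proof}

\subsection{Bose-Einstein condensation}\label{bec}

We now prove the Theorem. We work with $n^\varepsilon$ on an arbitrary finite time interval, with $\varepsilon$ so small that $\varepsilon\le2^{-C_1N}$ throughout. The constants will not depend on the interval.

\subsubsection{Initial stage: accumulation of particles}

The classical dual cascade argument \cite{Fj,DNPZ} and (\ref{gap}) give
\[
\frac{\mathrm d}{\mathrm dt}\Big(N-\frac E{\omega_d}\Big)=\int\Big(1-\frac\omega{\omega_d}\Big)(f-\gamma n)\ge\eta-\frac P{\omega_d}>0 .
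\]
So after a bounded time, $N\ge N_0$ and $ct\le N\le Ct$. Until then $H$ stays bounded, because $\dot H\le2\Gamma$.

\subsubsection{Transition to equipartition}

When the spectrum is regular, (\ref{Hdot}), (\ref{P1}) and (\ref{P2}) give
\[
\dot H\le-\Gamma F(T/T_*)-D+C\Theta\le-cH-D/2+C/N .
\]
When it is not, $\dot H\le-(D+A)/(2\Gamma+1)\le-c(1+D)$. Let $\chi(t)$ be the indicator of the times of this second kind. In both cases
\begin{equation}
\dot H\le-c\,\big[\min(H,1)+D+\chi\big]+C/N .
\label{main}
\end{equation}
Once $C/N\le c/2$, the entropy $H$ falls below 1 in a bounded time and stays there. From then on $\dot H\le-cH+C/t$. Solving this, and then integrating (\ref{main}), we find for $t\ge t_0$
\begin{equation}
H(t)\le\frac Ct,\qquad\int_t^{t+1}(D+\chi)\dd s\le\frac Ct .
\label{decay}
\end{equation}
Since $|z-1|\le C(\sqrt{h(z)}+h(z))$, the first bound gives (a) for $n^\varepsilon$.

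Let $\xi=\int|\omega n-E|\dd\omega$. At regular times (\ref{P1}) gives $|E-T|+\xi\le C\Theta$. At other times $\xi\le2E\le C$. So $\int_t^{t+1}\xi\le C/t$ by (\ref{decay}). The balance laws are
\[
\dot E=\Gamma(T_*-E)+O(\xi),\qquad\dot N=Q+O(|E-T_*|+\xi).
\]
The first gives $|E-T_*|\le C/t$, and the second then gives $|N-Qt|\le C\log t$. This is (b).

\subsubsection{Late stage: distribution of the particles}

At regular times $|T-T_*|\le C\Theta$, so the right side of (\ref{P3}) is at most $C(\sqrt t+t\sqrt D)$. At other times its left side is at most $Ct$. By (\ref{decay}), the integral of the left side over $[t,t+1]$ is at most $C\sqrt t$. Replacing $e^{-N/T_*}$ by $e^{-Qs/T_*}$ changes the thermal spectrum by at most $|N-Qs|$ in $L^1$. This gives (c).

Now let $\varepsilon\to0$. The quantities $N$ and $E$ converge, and the total variation norm is weakly lower semicontinuous. With Fatou's lemma, (a), (b) and (c) pass to $g_t$.

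For (d), choose $r$, independent of $\varepsilon$, so that the last term of (\ref{P4}) is at most $\lambda/2$ on $[t,t+1]$. Apply (\ref{P4}) with $\lambda/2$. If $\int_0^rn^\varepsilon>\lambda$, then either $\chi=1$ or $D\ge c/(\lambda^{-1}+\log t)$. By (\ref{decay}), such times have measure at most $C(\lambda^{-1}+\log t)/t$. If $g_s(\{0\})>\lambda$, then $s$ is such a time for all small $\varepsilon$ in the sequence. Fatou's lemma gives (d), and the Theorem is proved. \qed

\medskip
The hyperviscosity $\gamma=\nu\omega^8$ used in \cite{NO} is small at low frequencies, but does not vanish there. The Theorem remains true if (\ref{gap}) is replaced by $\gamma\le C\omega$ and $Q>0$, provided $N(0)$ is large in terms of $H(0)$. Only the initial stage needs a new argument. We have $\dot N=Q+O(\sqrt H+H)$, so $\dot N\ge Q/2$ when $H$ is below some $h_0>0$. While $N$ is large, (\ref{main}) makes $H$ decrease to $h_0$ at a definite rate and keeps it at or below $h_0$ afterwards. The number of particles lost in the meantime is bounded in terms of $H(0)$. So $N$ stays large and then grows linearly. For $\gamma=\nu\omega^8$ one finds $T_*=9P/\nu$ and $Q=\eta-9P/8$.

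\subsection{Vortices and correlation length}

In WT the field is Gaussian to leading order. Let $\Psi$ be the homogeneous, isotropic, circular complex Gaussian field with spectrum $g_t$. The mean number of zeros of such a field per unit area is $\langle k^2\rangle/4\pi$, where $\langle k^2\rangle$ is the second moment of the normalised spectrum \cite{BD}. Here $\langle k^2\rangle=E/N$, so (b) gives, for all $t\ge t_0$,
\begin{equation}
N_{\rm vortices}(t)=\frac{T_*}{4\pi Qt}\Big(1+O\Big(\frac{\log t}t\Big)\Big).
\label{nv}
\end{equation}

The normalised correlation function of $\Psi$ is $\mathcal C_s(R)=N^{-1}\int J_0(R\sqrt\omega)\,g_s(\mathrm d\omega)$. Let $R\ge1$. We use $|J_0(x)-1|\le x^2/4$ for $\omega<R^{-2}$ and $|J_0(x)|\le x^{-1/2}$ for $\omega>R^{-2}$, and obtain
\[
\int_0^1\frac{J_0(R\sqrt\omega)}{\omega+\mu}\dd\omega=\Big(\log\frac1{\mu R^2}\Big)_++O(1).
\]
Together with (b) and (c), this gives
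\begin{equation}
\int_t^{t+1}\sup_{R\ge1}\Big|\mathcal C_s(R)-\Big(1-\frac{2T_*\log R}{Qs}\Big)_+\Big|\dd s\le\frac C{\sqrt t}.
\label{corr}
\end{equation}
Thus correlations fall off logarithmically, and they extend to a length $R_c$ with $\log R_c\sim Qt/2T_*$.

\section{Conclusions}

Firstly, the equipartition spectrum seen in \cite{NO} attracts every solution of the forced kinetic equation (\ref{wke}) under the assumptions of Section 3. Its temperature is the energy input divided by the integrated damping rate.

Secondly, the particles fill a thermal range that widens by a fixed number of octaves per unit time. The mass of the zero mode tends to zero in measure, in contrast with the lasting Dirac mass found in 3D \cite{EV}.

Thirdly, the vortex density of the four-wave stage obeys (\ref{nv}). The logarithmic fit of \cite{NO} therefore cannot be the long-time law of this stage, although it may describe a transient. The mean distance between vortices grows only as $\sqrt t$, while the correlation length in (\ref{corr}) grows exponentially. In the weakly nonlinear regime these two lengths should not be identified.

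For the GP equation itself, one expects the four-wave description to fail when $\mu$ falls to the nonlinear frequency shift. Our result then suggests that the first stage lasts a number of kinetic times that is only logarithmic in the weakness of the nonlinearity. This last estimate is heuristic. It also remains open to remove the cutoff and the isotropy, and to decide whether (c) holds without time averaging.

\begin{thebibliography}{99}
\bibitem{NO} S. Nazarenko and M. Onorato, Wave turbulence and vortices in Bose-Einstein condensation, Physica D 219, 1 (2006); arXiv:nlin/0507051.
\bibitem{DNPZ} S. Dyachenko, A. C. Newell, A. Pushkarev and V. E. Zakharov, Physica D 57, 96 (1992).
\bibitem{Malkin} V. M. Malkin, Phys. Rev. Lett. 76, 4524 (1996).
\bibitem{Skipp} J. Skipp, V. L'vov and S. Nazarenko, Wave turbulence in self-gravitating Bose gases and nonlocal nonlinear optics, arXiv:2003.05558.
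\bibitem{Zhu} Y. Zhu, J. Laurie, G. Krstulovic and S. Nazarenko, Energy cascade spectrum in wave turbulence of a two-dimensional quantum fluid, arXiv:2611.33944.
\bibitem{FV} G. Falkovich and N. Vladimirova, Phys. Rev. E 91, 041201 (2015).
\bibitem{Vlad} N. Vladimirova, Evolution of inverse cascades and formation of precondensate in Gross-Pitaevskii turbulence in two dimensions, arXiv:1709.06482.
\bibitem{LTN} J. Laurie, S. Thalabard and S. Nazarenko, J. Phys. A 59, 455701 (2026).
\bibitem{CJPPR} C. Connaughton, C. Josserand, A. Picozzi, Y. Pomeau and S. Rica, Phys. Rev. Lett. 95, 263901 (2005).
\bibitem{NOP} S. Nazarenko, M. Onorato and D. Proment, Phys. Rev. A 90, 013624 (2014); arXiv:1305.2737.
\bibitem{EV} M. Escobedo and J. J. L. Vel\'azquez, On the theory of weak turbulence for the nonlinear Schr\"odinger equation, Mem. Amer. Math. Soc. 238 (2015).
\bibitem{Men} A. Menegaki, $L^2$-stability near equilibrium for the 4 waves kinetic equation, arXiv:2210.11189.
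\bibitem{EM} M. Escobedo and A. Menegaki, Global well-posedness near Rayleigh-Jeans equilibria for the cubic NLS wave kinetic equation, arXiv:2608.19483.
\bibitem{EGLM} M. Escobedo, P. Germain, J. La and A. Menegaki, Entropy maximizers for kinetic wave equations set on tori, arXiv:2412.16026.
\bibitem{CCL} E. A. Carlen, M. C. Carvalho and M. Loss, Acta Math. 191, 1 (2003).
\bibitem{Fj} R. Fj{\o}rtoft, Tellus 5, 225 (1953).
\bibitem{BD} M. V. Berry and M. R. Dennis, Phase singularities in isotropic random waves, Proc. R. Soc. A 456, 2059 (2000).
\end{thebibliography}

\end{document}
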